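\documentclass{amsart}
\title[A Fatou-Bieberbach basin along a degenerate direction]{A short construction of a Fatou-Bieberbach basin along a degenerate characteristic direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Vivas: there is an automorphism of $\CC^2$ tangent to the identity with a Fatou-Bieberbach basin along a degenerate characteristic direction. The basin misses one coordinate axis, and its boundary contains a copy of $\CC$ tangent to the other axis.
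\end{abstract}

\maketitle

\section{Introduction}

A Fatou-Bieberbach domain is a proper subdomain of $\CC^2$ biholomorphic to $\CC^2$. The classical examples are basins of attracting fixed points of automorphisms. Rosay and Rudin \cite{ro-ru} studied these domains systematically. They showed that such a domain can miss a complex line, and asked whether it can miss both coordinate axes.

Fixed points where the derivative is the identity provide a second family of examples. To describe it we recall some terminology.

\begin{defin}
Let $F=\Id+P_\nu+P_{\nu+1}+\cdots$ be the homogeneous expansion of a map \textit{tangent to the identity} at the origin of $\CC^2$, where $\nu\geq2$ and $P_\nu\not\equiv0$. A direction $[v]\in\PP^1$ is \textit{characteristic} if $P_\nu(v)=\lambda v$ for some $\lambda\in\CC$, and \textit{degenerate} if moreover $\lambda=0$. An orbit $F^n(p)\to0$ is \textit{tangent to} $[v]$ if $[F^n(p)]\to[v]$ in $\PP^1$.
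\end{defin}

Weickert \cite{we} and Hakim (see \cite{hak} and the survey \cite{ar-ra}) found basins biholomorphic to $\CC^2$ along non-degenerate characteristic directions. For degenerate directions, Vivas proved the following result \cite[Thm.~4]{vi1}.

\begin{theorem}\label{main}
There are an automorphism $F$ of $\CC^2$ tangent to the identity, a degenerate characteristic direction $[v]$ of $F$, and an invariant Fatou-Bieberbach domain $\Omega$ with the following properties. All orbits in $\Omega$ tend to the origin tangent to $[v]$, and $F|_\Omega$ is biholomorphically conjugate to $(x,y)\mapsto(x-1,y)$. The domain $\Omega$ misses the $w$-axis, and $\partial\Omega$ contains an injected copy of $\CC$ which is locally tangent to the $z$-axis.
\end{theorem}

As in \cite{vi1}, the last assertion means that the curve has an invariant piece which approaches the origin tangent to the $z$-axis. We prove Theorem~\ref{main} in the following form, where the order of tangency is as high as we wish.

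\begin{theorem}\label{precise}
Let $k\geq2$ be an integer. There are an automorphism $F$ of $\CC^2$ and an injective map $\Phi:\CC\times\PP^1\to\CC^*\times\CC$ such that
\begin{equation}\label{conj}
F(\Phi(x,y))=\Phi(x-1,y)
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] $F$ fixes the $w$-axis pointwise and is tangent to the identity, with $P_2(z,w)=(z^2,0)$. Thus $[0:1]$ is a degenerate characteristic direction.
\item[(b)] $\Phi$ maps $\CC^2$ biholomorphically onto a domain $\Omega$, in which every orbit tends to the origin tangent to $[0:1]$.
\item[(c)] $\gamma=\Phi(\cdot,\infty)$ is a holomorphic immersion of $\CC$, its image $\Gamma$ lies in $\partial\Omega$, and
\[
\gamma(1/\zeta)=(\zeta,0)+O(|\zeta|^k)\qquad\text{as }\zeta\to0,\quad|\arg\zeta-\pi|<\pi/4.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{main} follows at once: $\Omega$ and $\Gamma$ are invariant by \eqref{conj}, and $\Omega\subset\CC^*\times\CC$ is a proper subdomain of $\CC^2$.

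Our starting point is the germ
\begin{equation}\label{model}
\Lambda(z,w)=\left(\frac{z}{1-z},\ \frac{w}{1-w\log(1-z)}\right)=(z+z^2+\cdots,\ w-zw^2+\cdots).
\end{equation}
In the coordinates $x=1/z$ and $y=1/w+\log(-1/z)$ it is exactly the translation $(x,y)\mapsto(x-1,y)$, and the $z$-axis corresponds to $y=\infty$. The proof has three steps.

\begin{enumerate}
\item We build an automorphism $F$ which agrees with $\Lambda$ to high order in $z$.
\item For each $(x,y)\in\CC\times\PP^1$, a nested sequence of bidiscs singles out one orbit of $F$ that stays very close to the orbit of $\Lambda$ labelled by $(x,y)$. Its initial point is $\Phi(x,y)$.
\item We read off the properties of $\Phi$ from the explicit orbits of $\Lambda$. Finite values of $y$ give the domain, and $y=\infty$ gives the curve.
\end{enumerate}

The proof in \cite{vi1} goes in the opposite direction, from the basin to $\CC^2$. It uses Hakim's theorem on parabolic curves to set up an invariant region, solves a differential equation to obtain an Abel-Fatou coordinate, uniformizes the fibers of that coordinate, and treats the boundary curve separately. Later work on parabolic domains \cite{vi2,lh-ro}, surveyed in \cite{lh}, also starts from an invariant region and constructs coordinates on it. These methods apply to whole classes of germs, whereas ours uses the freedom to choose $F$. In exchange, none of those constructions is needed here. Our map is defined on all of $\CC^2$ from the start, so there is no surjectivity to prove, and one estimate produces both the domain and the curve.

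Several ingredients come from earlier work. The leading terms of $\Lambda$ and the logarithmic coordinate $y$ are those found by Vivas \cite{vi1,vi2}. Step 1 follows the order-by-order scheme of jet interpolation in Anders\'en-Lempert theory \cite{an,an-le,fo,va}, with classical monomial automorphisms as building blocks. Step 2 is a version of the familiar way of obtaining a conjugacy as a limit of maps $F^{-n}\circ\Lambda^n$ (compare the appendix of \cite{ro-ru}). At parabolic points, the principle that a good approximate solution is close to a true one underlies the parametrization method \cite{bfm}. No result from these papers is used below.

Sections~\ref{sec:aut} and~\ref{sec:conj} carry out Steps 1 and 2, and Sections~\ref{sec:dom} and~\ref{sec:curve} carry out Step 3. Section~\ref{sec:basin}, which is not needed for the theorems, shows that $\Omega$ is the whole basin along $[0:1]$.

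\section{The automorphism}\label{sec:aut}

In this section $O(z^m)$ stands for a holomorphic germ at the origin, or a pair of such germs, divisible by $z^m$. For $m\geq1$ let $\G_m$ be the set of holomorphic germs
\[
H(z,w)=\left(z+z^{m+1}A(z,w),\ w+z^mB(z,w)\right)
\]
such that, in $A$ and in $B$, the coefficient of each power of $z$ is a polynomial in $w$. We call $(A(0,w),B(0,w))\in\CC[w]^2$ the \textit{leading pair} of $H$ in $\G_m$. Substituting one series into another shows that $\G_m$ is closed under composition and that leading pairs add under composition. The leading pair vanishes exactly when $H\in\G_{m+1}$. Note that $\Lambda\in\G_1$.

\begin{lemma}\label{pairs}
For every $m\geq1$, every pair of polynomials is the leading pair of an automorphism of $\CC^2$ whose germ lies in $\G_m$.
\end{lemma}

\begin{proof}
For $a,c\in\CC$ and an integer $l\geq1$, put
\[
T(z,w)=\left(ze^{lh},\ a+(w-a)e^{-mh}\right),\qquad h=c\,z^m(w-a)^l.
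\]
Since $h\circ T=h$, replacing $c$ by $-c$ gives the inverse of $T$. So $T$ is an automorphism. It lies in $\G_m$, with leading pair
\[
c\left(\tfrac{l}{l+1}Q',\,-mQ\right),\qquad Q=(w-a)^{l+1}.
\]
Compositions of these maps realize every element of the linear span $V$ of these pairs, so it is enough to prove $V=\CC[w]^2$.

As $a$ varies, the powers $(w-a)^{l+1}$ span the polynomials of degree at most $l+1$. Hence $(\frac{l}{l+1}Q',-mQ)\in V$ for every polynomial $Q$ and every large $l$. Subtracting these pairs for two values of $l$ gives $(Q',0)\in V$, and then $(0,Q)\in V$. Since $Q$ is arbitrary, $V=\CC[w]^2$.
\end{proof}

\begin{proposition}\label{aut}
For every $m\geq1$ there is an automorphism $F$ of $\CC^2$ which fixes the $w$-axis pointwise and satisfies
\[
F=\Lambda+O(z^m),\qquad F^{-1}=\Lambda^{-1}+O(z^m).
\]
\end{proposition}

\begin{proof}
We construct automorphisms $G_j\in\G_1$ with $G_j\circ\Lambda\in\G_j$, starting from $G_1=\Id$. Given $G_j$, Lemma~\ref{pairs} provides an automorphism $T_j\in\G_j$ whose leading pair is opposite to that of $G_j\circ\Lambda$, and we take $G_{j+1}=T_j\circ G_j$.

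Let $F=G_m^{-1}$. The map $G_m$ fixes $(0,w)$ for small $w$, hence for all $w$, and so does $F$. We have $G_m\circ\Lambda=\Id+O(z^m)$. Composing with $F$ on the left gives the first formula. Composing on the right with
\[
\Lambda^{-1}(z,w)=\left(\frac{z}{1+z},\ \frac{w}{1-w\log(1+z)}\right)
\]
gives the second.
\end{proof}

From now on we fix $k\geq2$ and take $F$ from Proposition~\ref{aut} with $m=k+4$. By \eqref{model}, part (a) of Theorem~\ref{precise} holds.

\section{Conjugacy to the translation}\label{sec:conj}

Since $F$ fixes the $w$-axis pointwise, it restricts to an automorphism of $\CC^*\times\CC$. Let $f$ be this restriction written in the coordinates $(u,w)=(1/z,w)$, and let $g=f^{-1}$. Taking the reciprocal of the first component loses two powers of $z$, so Proposition~\ref{aut} gives
\begin{equation}\label{fg}
f^{\pm1}(u,w)=\left(u\mp1,\ \frac{w}{1-w\log(1\mp1/u)}\right)+u^{-k-2}E_\pm(1/u,w)
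\end{equation}
for $(1/u,w)$ near the origin, where $E_\pm$ are holomorphic near the origin. We use the principal logarithm, and the maximum norm in the coordinates $(u,w)$.

For $(x,y)\in\CC\times\PP^1$ and $n$ large, the $n$-th point of the model orbit is
\[
p_n(x,y)=\left(x-n,\ \frac{1}{y-\log(n-x)}\right),\qquad p_n(x,\infty)=(x-n,0).
\]
Let $B_n=B_n(x,y)$ be the closed bidisc with center $p_n(x,y)$ and radius $n^{-k}$. Our estimates will be uniform on each of the sets
\[
K_R=\{(x,y)\in\CC\times\PP^1:\ \Ree x\leq R,\ \text{and either }\Ree y\leq R\text{ or }y=\infty\},\qquad R\geq0.
\]

\begin{lemma}\label{nested}
For each $R$ there is an integer $N=N(R)$ such that, for all $(x,y)\in K_R$ and $n\geq N$, the map $g$ has Lipschitz constant at most $1+\frac1{2n}$ on $B_{n+1}$, and $g(B_{n+1})\subset B_n$.
\end{lemma}

\begin{proof}
The implied constants below are independent of $n$ and of $(x,y)\in K_R$. We have $|n-x|\geq n-R$ and, for finite $y$,
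\[
\Ree\,(y-\log(n-x))\leq R-\log(n-R).
\]
Hence $1/u=O(1/n)$ and $w=O(1/\log n)$ on $B_n$. In particular, for large $n$ the bidisc $B_n$ lies in $\CC^*\times\CC$ and \eqref{fg} holds on it.

By \eqref{fg} we can write $g(u,w)=(u+1,\,w+w^2/u)+u^{-2}E(1/u,w)$, with $E$ holomorphic near the origin. Therefore on $B_{n+1}$
\[
\|Dg-\Id\|=O\left(\frac{|w|}{|u|}+\frac1{|u|^2}\right)=O\left(\frac1{n\log n}\right).
\]
This is at most $\frac1{2n}$ for large $n$. Since $B_{n+1}$ is convex, the Lipschitz bound follows.

At $u=x-n-1$ we have $\log(1+1/u)=\log(n-x)-\log(n+1-x)$, so the first term in the formula \eqref{fg} for $g$ sends $p_{n+1}$ exactly to $p_n$. Thus $g(p_{n+1})=p_n+O(n^{-k-2})$. For $q\in B_{n+1}$ we obtain
\begin{align*}
\|g(q)-p_n\|&\leq\left(1+\frac1{2n}\right)(n+1)^{-k}+O(n^{-k-2})\\
&=n^{-k}\left(1-\frac{k-1/2}{n}+O(n^{-2})\right),
\end{align*}
which is at most $n^{-k}$ for large $n$.
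\end{proof}

\begin{proposition}\label{shadow}
For each $(x,y)\in\CC\times\PP^1$ there is exactly one point $\phi(x,y)\in\CC^*\times\CC$ such that
\begin{equation}\label{close}
f^n(\phi(x,y))\in B_n(x,y)
\end{equation}
for all large $n$. On $K_R$, the map $\phi$ is continuous and \eqref{close} holds for all $n\geq N(R)$. Moreover, $\phi$ is holomorphic on $\CC^2$ and on $\CC\times\{\infty\}$, and
\[
f(\phi(x,y))=\phi(x-1,y).
\]
\end{proposition}

\begin{proof}
Let $(x,y)\in K_R$ and $N=N(R)$. By Lemma~\ref{nested}, the compact sets $C_n=g^{n-N}(B_n)$, $n\geq N$, form a decreasing sequence, and
\[
\operatorname{diam}C_n\leq2n^{-k}\prod_{j=N}^{n-1}\left(1+\frac1{2j}\right)=O(n^{1/2-k}).
\]
So they have exactly one common point $q(x,y)$. For any point $p$, the condition $f^n(p)\in B_n$ means $f^N(p)\in C_n$. It therefore holds for all large $n$ if and only if $p=g^N(q(x,y))$, and in that case it holds for all $n\geq N$. This proves existence and uniqueness, with $\phi=g^N\circ q$ on $K_R$.

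Since $g^{n-N}(p_n)\in C_n$, the maps $g^{n-N}\circ p_n$ converge to $q$ uniformly on $K_R$. They are continuous on $K_R$, and holomorphic on $\{\Ree x<R,\ \Ree y<R\}$ and on $\{\Ree x<R\}\times\{\infty\}$. The same is then true of $q$ and of $\phi$, and $R$ is arbitrary.

Finally, $p_{n+1}(x,y)=p_n(x-1,y)$, so $B_{n+1}(x,y)\subset B_n(x-1,y)$. Hence $f(\phi(x,y))$ has the property that characterizes $\phi(x-1,y)$.
\end{proof}

We define $\Phi$ to be the map $\phi$ written in the original coordinates $(z,w)$. It takes values in $\CC^*\times\CC$ and satisfies \eqref{conj}.

\section{Biholomorphism to $\CC^2$}\label{sec:dom}

\begin{proposition}\label{domain}
The map $\Phi$ is injective on $\CC\times\PP^1$, and part \textup{(b)} of Theorem~\ref{precise} holds.
\end{proposition}

\begin{proof}
Write $(z_n,w_n)=F^n(\Phi(x,y))$. By \eqref{close},
\begin{equation}\label{asymp}
\frac1{z_n}=x-n+O(n^{-k}),\qquad w_n=\frac1{y-\log(n-x)}+O(n^{-k}).
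\end{equation}
If $y$ is finite, then $1/w_n=y-\log(n-x)+O(n^{-k}\log^2n)$. If $y=\infty$, then $|w_n|\leq n^{-k}$ for large $n$. In both cases
\[
x=\lim_{n\to\infty}\left(\frac1{z_n}+n\right),\qquad y=\lim_{n\to\infty}\left(\frac1{w_n}+\log n\right),
\]
the second limit being taken in $\PP^1$. So the point $\Phi(x,y)$ determines $(x,y)$, and $\Phi$ is injective.

An injective holomorphic map from $\CC^2$ to $\CC^2$ is a biholomorphism onto an open set, so $\Omega=\Phi(\CC^2)$ is a domain biholomorphic to $\CC^2$. For finite $y$, \eqref{asymp} gives $z_n\sim-1/n$ and $w_n\sim-1/\log n$. Hence $(z_n,w_n)\to0$ and $[z_n:w_n]\to[0:1]$.
\end{proof}

\section{The curve in the boundary}\label{sec:curve}

The next proposition completes the proof of Theorem~\ref{precise}, and with it that of Theorem~\ref{main}.

\begin{proposition}
Part \textup{(c)} of Theorem~\ref{precise} holds.
\end{proposition}

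\begin{proof}
Since $\Phi$ is injective, $\Gamma\cap\Omega=\emptyset$. Since $\Phi$ is continuous on each $K_R$, the points $\Phi(x,-t)\in\Omega$ tend to $\gamma(x)$ as $t\to+\infty$. Hence $\Gamma\subset\partial\Omega$.

Suppose that $\Ree x\leq-N(0)$, and let $n=\lfloor-\Ree x\rfloor$. Then $(x+n,\infty)\in K_0$ and $n\geq N(0)$. The point $\phi(x,\infty)=f^n(\phi(x+n,\infty))$ therefore lies in $B_n(x+n,\infty)$, that is,
\begin{equation}\label{curve}
\|\phi(x,\infty)-(x,0)\|\leq\lfloor-\Ree x\rfloor^{-k}.
\end{equation}
In the sector $|\Imm x|<-\Ree x$ the right side is $O(|x|^{-k})$. Returning to the coordinate $z=1/u$ and putting $\zeta=1/x$, we get $\gamma(1/\zeta)=(\zeta,0)+O(|\zeta|^k)$ for $|\arg\zeta-\pi|<\pi/4$.

By \eqref{curve} and Cauchy's estimate on unit discs, the derivative of $\phi(\cdot,\infty)$ tends to $(1,0)$ as $\Ree x\to-\infty$. So $\gamma'\neq0$ on a left half-plane. Since $\gamma(x)=F^{-n}(\gamma(x-n))$ for every $n$, it follows that $\gamma'\neq0$ everywhere.
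\end{proof}

\section{The whole basin}\label{sec:basin}

The uniqueness in Proposition~\ref{shadow} also describes $\Omega$ in terms of the dynamics alone.

\begin{proposition}
If the orbit of $p\neq0$ tends to the origin tangent to $[0:1]$, then $p\in\Omega$.
\end{proposition}

\begin{proof}
The $w$-axis consists of fixed points, so the orbit lies in $\CC^*\times\CC$. Write it as $(u_n,w_n)$. By \eqref{fg}, $u_{n+1}=u_n-1+O(u_n^{-k-2})$. Hence $u_n\sim-n$, and then $u_n=x-n+O(n^{-k-1})$ for some $x\in\CC$. Tangency means that $u_nw_n\to\infty$, so $|w_n|\geq1/n$ for large $n$.

Put $y_n=1/w_n+\log(n-x)$. Taking reciprocals in the second component of \eqref{fg}, we find
\[
y_{n+1}-y_n=O\left(n^{-k-2}|w_n|^{-2}\right)=O(n^{-k}).
\]
Since $k\geq2$, the sequence $y_n$ converges to some $y\in\CC$. It follows that $|w_n|\sim1/\log n$, and the same estimate now gives $y_n-y=O(n^{-k-1}\log^2n)$. Consequently $(u_n,w_n)=p_n(x,y)+O(n^{-k-1})$. This point lies in $B_n(x,y)$ for large $n$, so $p=\Phi(x,y)$.
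\end{proof}

\begin{thebibliography}{LH-Ro}

\bibitem[An]{an}
E. Anders\'en, \emph{Volume-preserving automorphisms of $\CC^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem[An-Le]{an-le}
E. Anders\'en and L. Lempert, \emph{On the group of holomorphic automorphisms of $\CC^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem[Ar-Ra]{ar-ra}
M. Arizzi and J. Raissy, \emph{On \'Ecalle-Hakim's theorems in holomorphic dynamics}, arXiv:1106.1710.

\bibitem[BFM]{bfm}
I. Baldom\'a, E. Fontich and P. Mart\'in, \emph{Invariant manifolds of parabolic fixed points (I). Existence and dependence on parameters}, arXiv:1603.02533.

\bibitem[Fo]{fo}
F. Forstneri\v{c}, \emph{Interpolation by holomorphic automorphisms and embeddings in $\CC^n$}, J. Geom. Anal. \textbf{9} (1999), 93--117.

\bibitem[Hak]{hak}
M. Hakim, \emph{Analytic transformations of $(\CC^p,0)$ tangent to the identity}, Duke Math. J. \textbf{92} (1998), 403--428.

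\bibitem[LH]{lh}
L. L\'opez-Hernanz, \emph{Local dynamics of tangent to the identity biholomorphisms in dimension two}, arXiv:2610.01520.

\bibitem[LH-Ro]{lh-ro}
L. L\'opez-Hernanz and R. Rosas, \emph{A flower theorem in dimension two}, arXiv:2210.06389.

\bibitem[Ro-Ru]{ro-ru}
J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\CC^n$ to $\CC^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[Va]{va}
D. Varolin, \emph{The density property for complex manifolds and geometric structures}, I, J. Geom. Anal. \textbf{11} (2001), 135--160; II, Internat. J. Math. \textbf{11} (2000), 837--847.

\bibitem[Vi1]{vi1}
L. Vivas, \emph{Fatou-Bieberbach domains as basins of attraction of automorphisms tangent to the identity}, arXiv:0907.2061.

\bibitem[Vi2]{vi2}
L. Vivas, \emph{Degenerate characteristic directions for maps tangent to the identity}, arXiv:1106.1471.

\bibitem[We]{we}
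B. Weickert, \emph{Attracting basins for automorphisms of $\CC^2$}, Invent. Math. \textbf{132} (1998), 581--605.

\end{thebibliography}
\end{document}
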